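\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\W}{\mathscr W}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\U}{{\rm U}}
\newcommand{\SU}{{\rm SU}}

\begin{document}

\title[On the cohomology of quaternionic complexes]{On the cohomology of quaternionic complexes over quaternionic K\"ahler manifolds with negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H^j_{(k)}(M)$ be the cohomology of the $k$-Cauchy-Fueter complex over a compact quaternionic K\"ahler manifold of dimension $4n$ with negative scalar curvature. It vanishes if $n<j<k$, if $k+1<j<n-1$, or if $k>2n$ and $j\geq1$. For even $k$, when the complex exists over every quaternionic manifold, we prove that this list is complete: in each remaining degree of the complex, some compact locally symmetric manifold has nonzero cohomology. For odd $k$ we prove the same outside an explicit range. The classes are constructed by theta lifting to ${\rm Sp}(n,1)$ and ${\rm U}(n,2)$. This corrects a vanishing theorem of W.~Wang and, for even $k$, replaces it by the optimal one.
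\end{abstract}
\maketitle

\section{Introduction}

Quaternionic manifolds carry a family of elliptic complexes which take the place of the Dolbeault complex. They go back to Salamon \cite{Sa86} and Baston \cite{Ba}, and Wang \cite{W} gave an elementary construction of them. This paper is about the degrees in which negative curvature forces them to be exact.

Recall that a Riemannian manifold $M$ of dimension $4n$ is \emph{quaternionic K\"ahler} if its holonomy lies in $\Sp(n)\Sp(1)$. For $n=1$ we require it to be Einstein and right conformally flat. Locally $\mathbb CTM\cong E\otimes H$, with $E$ of rank $2n$ and $H$ of rank $2$. The \emph{$k$-Cauchy-Fueter complex} consists of operators $D_j^{(k)}:\Gamma(\mathscr V_j^{(k)})\to\Gamma(\mathscr V_{j+1}^{(k)})$, where
\begin{equation}\label{eq:V}
\mathscr V_j^{(k)}=\begin{cases}\Lambda^jE^*\otimes\odot^{k-j}H^*,&0\le j\le k,\\
\Lambda^{j+1}E^*\otimes\odot^{j-k-1}H,&j>k.\end{cases}
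\end{equation}
For even $k$ these bundles always exist globally. For odd $k$ we assume that $E$ and $H$ do. Denote the cohomology by $H^j_{(k)}(M)$. The scalar curvature $s_g$ has its usual sign, positive on the sphere.

Theorem 4.1 of \cite{W} asserts that $H^j_{(k)}(M)=0$ for $1\le j\le k-1$ if $M$ is compact and $s_g<0$. This cannot hold as stated. For $n=1$ and $k=2$ the complex is $\Lambda^2_+\to\Lambda^1\to\Lambda^0$ with the codifferential. So $H^1_{(2)}(M)=H^1(M,\mathbb C)$, which is nonzero for Millson's hyperbolic $4$-manifolds \cite{Mi}. The Ricci contraction in the Appendix of \cite{W} is the negative of the usual one. For $s_g>0$ the assertion is true, even for all $j<2n$, by Kodaira's theorem on the twistor space and the Penrose transform \cite{Sa} \cite{Ba}.

For $s_g<0$ the answer is different. We prove that $H^j_{(k)}(M)=0$ in each of the cases
\begin{equation}\label{eq:range}
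{\rm(i)}\ \ n<j<k,\qquad{\rm(ii)}\ \ k+1<j<n-1,\qquad{\rm(iii)}\ \ k>2n,\ j\ge1 .
\end{equation}
Our main result is the converse. \emph{If $k$ is even and $\mathscr V_j^{(k)}\ne0$, then $H^j_{(k)}$ vanishes for all compact quaternionic K\"ahler manifolds of dimension $4n$ with $s_g<0$ if and only if one of the conditions \eqref{eq:range} holds.} For odd $k$ we prove the converse except in the range described in Remark \ref{rem:open}, which we leave open.

Vanishing theorems for Salamon's complexes with $s_g<0$ are due to Horan \cite{Ho}, Nagatomo-Nitta \cite{NN} and Homma \cite{Hom}; see also \cite{KW} \cite{SW}. By duality they overlap with \eqref{eq:range}, and our Weitzenb\"ock formulae belong to the families studied in \cite{SW} \cite{Hom}. The new point is the nonvanishing. The use of theta series to produce cohomology of compact locally symmetric spaces is due to Kazhdan \cite{Ka}, Borel-Wallach \cite{BW} and Li \cite{Li92}. Their results concern de Rham cohomology, which is related to our case $k=2n$. Our case $j=0$ is also classical in nature, and comes from the continuation of the quaternionic discrete series \cite{GW}. For $k<2n$ the representations that we need have singular infinitesimal character, and they do not contribute to de Rham cohomology with any coefficients. We do not use the endoscopic classification of automorphic representations.

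In Section 2 we rewrite the operators and compute an anticommutator. In Section 3 we prove the vanishing theorem. In Section 4 we construct cohomology classes, first over quotients of quaternionic hyperbolic space and then over quotients of the symmetric space of $\SU(n,2)$. Two local lemmas are proved in the Appendix.

\section{The complexes over quaternionic K\"ahler manifolds}

\subsection{The operators}
Let $M$ be compact and quaternionic K\"ahler, and put
\[
\nu=\frac{s_g}{4n(n+2)}.
\]
Choose local unitary frames $e_A$ of $E$ and $h_\alpha$ of $H$, $\alpha=1,2$, in which the symplectic forms $\epsilon_{AB}$ and $\varepsilon_{\alpha\beta}$ are standard. Repeated indices are summed. The vectors $Z_{A\alpha}=e_A\otimes h_\alpha$ form a unitary frame, and $\overline{Z_{A\alpha}}=\epsilon_{AB}\varepsilon_{\alpha\beta}Z_{B\beta}$. We write $\nabla_{A\alpha}$ and $\overline\nabla_{A\alpha}$ for the covariant derivatives along $Z_{A\alpha}$ and $\overline{Z_{A\alpha}}$. Their products denote components of iterated covariant derivatives.

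With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the curvature decomposition \cite{Sa} \cite{SW} is
\begin{equation}\label{eq:R}
R(Z_{B\beta},\overline{Z_{A\alpha}})=\nu\delta_{AB}\left(U_{\beta\alpha}-\tfrac12\delta_{\alpha\beta}\right)+\delta_{\alpha\beta}\left(\nu U_{BA}^{\mathfrak{sp}}+\Psi_{BA}\right).
\end{equation}
Here $U_{\beta\alpha}$ and $U_{BA}$ are the matrix units $h_\alpha\mapsto h_\beta$ and $e_A\mapsto e_B$, the superscript denotes orthogonal projection to $\mathfrak{sp}(2n,\mathbb C)$, and $\Psi$ is a section of $\odot^4E$. Contraction gives ${\rm Ric}=(n+2)\nu g$, which checks the constant.

Let $\W^{i,p}=\Lambda^iE^*\otimes\odot^pH^*$. We regard $\odot^pH^*$ as polynomials in $z_1,z_2$, and identify $H$ with $H^*$ by $\varepsilon$. Normalize the inner products so that the contraction $\iota_A$ is adjoint to $e^A\wedge$, and $\partial_\alpha=\partial/\partial z_\alpha$ is adjoint to $z_\alpha$.

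Let $L=\frac12\epsilon_{AB}e^A\wedge e^B\wedge$, so that $[L^*,L]=n-i$ on $\W^{i,p}$. The primitive subbundle is $\W_0^{i,p}=\ker L^*=\Lambda_0^iE^*\otimes\odot^pH^*$. Let $C$ be the Casimir operator of $\Sp(n)$, equal to $l(2n+2-l)$ on each summand isomorphic to $\Lambda_0^lE^*$. Set
\begin{gather*}
d_\alpha=e^A\wedge\nabla_{A\alpha},\qquad d_\alpha^*=-\iota_A\overline\nabla_{A\alpha},\qquad S_{\alpha\beta}=z_\alpha\partial_\beta-\tfrac p2\delta_{\alpha\beta},\\
D^+=z_\alpha d_\alpha,\qquad D^-=\varepsilon_{\alpha\beta}\partial_\beta d_\alpha .
\end{gather*}
Up to nonzero factors, the operators of \cite[Theorem 3.1]{W} are $D_j^{(k)}=D^-$ for $j<k$, $D_j^{(k)}=D^+$ for $j>k$, and
\begin{equation}\label{eq:Baston}
D_k^{(k)}=\triangle=D^-D^+-2\nu L .
\end{equation}
The coefficient in \eqref{eq:Baston} does not depend on $n$ or $k$. Its sign is fixed by the case $n=1$, $k=0$, where $-L^*\triangle=\nabla^*\nabla+s_g/6$ is the conformal Laplacian.

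By \cite[Theorems 3.1, 3.2]{W} the complex is elliptic, and $H^j_{(k)}(M)$ is isomorphic to the space of \emph{harmonic} sections, those annihilated by $D_j^{(k)}$ and $D_{j-1}^{(k)*}$. It is convenient to allow $k=-1$ in \eqref{eq:V}.

\begin{prop}\label{prop:dual}
For $-1\le k\le2n-1$, we have $H^j_{(k)}(M)^*\cong H^{2n-1-j}_{(2n-2-k)}(M)$.
\end{prop}
\begin{proof}
The wedge product and $\varepsilon$ pair $\W^{i,p}$ with $\W^{2n-i,p}$. Under integration by parts, the transpose of $D^-$ is a nonzero multiple of $D^+$, and $\triangle=d_1d_2-d_2d_1-2\nu L$ is its own transpose. So the two elliptic complexes are transposes of each other.
\end{proof}

\subsection{An anticommutator}
On $\W^{i,p}$ define
\[
X=d_\alpha^*d_\alpha,\qquad Y=d_\alpha d_\alpha^*,\qquad X'=S_{\beta\alpha}d_\alpha^*d_\beta,\qquad Y'=S_{\beta\alpha}d_\beta d_\alpha^* .
\]
The relations $[\partial_\alpha,z_\beta]=\delta_{\alpha\beta}$ and $\varepsilon_{\alpha\gamma}\varepsilon_{\beta\delta}=\delta_{\alpha\beta}\delta_{\gamma\delta}-\delta_{\alpha\delta}\delta_{\gamma\beta}$ give
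\begin{equation}\label{eq:four}
\begin{aligned}
D^{+*}D^+&=(1+\tfrac p2)X+X',&\qquad D^+D^{+*}&=\tfrac p2Y+Y',\\
D^{-*}D^-&=\tfrac p2X-X',&D^-D^{-*}&=(1+\tfrac p2)Y-Y'.
\end{aligned}
\end{equation}
From $[L^*,e^A\wedge]=\epsilon_{AB}\iota_B$ we get $d_\beta^*=\varepsilon_{\beta\alpha}[L^*,d_\alpha]$, and hence
\begin{equation}\label{eq:Kahler}
[L^*,D^-]=-D^{+*},\qquad[L^*,D^+]=z_2d_1^*-z_1d_2^* .
\end{equation}

\begin{lem}\label{lem:anti}
On $\W^{i,p}$ we have
\begin{gather}
-\overline\nabla_{A\alpha}\nabla_{A\beta}=\tfrac12\delta_{\alpha\beta}\nabla^*\nabla-n\nu S_{\alpha\beta},\label{eq:G}\\
X+Y=\nabla^*\nabla+\nu C,\qquad X'+Y'=-\tfrac12(n-i)\nu p(p+2).\label{eq:XY}
\end{gather}
\end{lem}
\begin{proof}
Since $\epsilon_{AB}$ is antisymmetric, $\overline\nabla_{A\alpha}\nabla_{A\beta}+\nabla_{A\beta}\overline\nabla_{A\alpha}=-\delta_{\alpha\beta}\nabla^*\nabla$. The element $U_{\beta\alpha}-\frac12\delta_{\alpha\beta}$ acts on $\odot^pH^*$ as $-S_{\alpha\beta}$. So $R(Z_{A\beta},\overline{Z_{A\alpha}})=-2n\nu S_{\alpha\beta}$ by \eqref{eq:R}, and \eqref{eq:G} follows. Next,
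\[
d_\alpha^*d_\beta+d_\beta d_\alpha^*=-\overline\nabla_{A\alpha}\nabla_{A\beta}-e^B\wedge\iota_A\,R(Z_{B\beta},\overline{Z_{A\alpha}}).
\]
The operator $-e^B\wedge\iota_A$ is the action of $U_{AB}$. Thus the first two terms of \eqref{eq:R} contribute $i\nu S_{\alpha\beta}$ and $\frac12\nu C\delta_{\alpha\beta}$. The term with $\Psi$ contributes zero, because $\Psi$ is totally symmetric and trace free. Therefore
\[
d_\alpha^*d_\beta+d_\beta d_\alpha^*=\tfrac12\delta_{\alpha\beta}(\nabla^*\nabla+\nu C)-(n-i)\nu S_{\alpha\beta}.
\]
Take the trace, and contract with $S_{\beta\alpha}$ using $S_{\beta\alpha}S_{\alpha\beta}=\frac12p(p+2)$.
\end{proof}

\section{Vanishing theorem over quaternionic K\"ahler manifolds}

\begin{thm}\label{thm:van}
Suppose that $M$ is a compact quaternionic K\"ahler manifold of dimension $4n$ with $s_g<0$, and that $(j,k)$ satisfies one of the conditions \eqref{eq:range}. Then $H^j_{(k)}(M)=0$.
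\end{thm}

The theorem follows from two Weitzenb\"ock formulae. Put $(Tf)_A=\varepsilon_{\alpha\beta}\partial_\beta\nabla_{A\alpha}f$.

\begin{prop}\label{prop:Wb}
For $f\in\Gamma(\W^{j,p})$ we have
\begin{align}
\|D^-f\|^2+\|D^{-*}f\|^2&=\tfrac p2((X+Y)f,f)+(Yf,f)+\tfrac12(n-j)\nu p(p+2)\|f\|^2\label{eq:W1}\\
&=\|Tf\|^2+(Yf,f)+\tfrac12\nu p\left((Cf,f)-j(p+2)\|f\|^2\right).\label{eq:W2}
\end{align}
\end{prop}
\begin{proof}
Adding the two formulae in the second line of \eqref{eq:four} and using \eqref{eq:XY} gives \eqref{eq:W1}. As in \eqref{eq:four}, we have $T^*T=-(\frac p2\delta_{\alpha\beta}-S_{\beta\alpha})\overline\nabla_{A\alpha}\nabla_{A\beta}$. By \eqref{eq:G} this equals $\frac p2\nabla^*\nabla+\frac12n\nu p(p+2)$. Substituting this and $X+Y=\nabla^*\nabla+\nu C$ in \eqref{eq:W1} gives \eqref{eq:W2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
In cases (i) and (iii) we may assume $j\le2n$, and then $p=k-j\ge1$. For harmonic $f$ the left side of \eqref{eq:W1} is zero. The operators $X$ and $Y$ are nonnegative.

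In case (i) the last coefficient in \eqref{eq:W1} is positive, so $f=0$. In case (iii), use $C\le j(2n+2-j)$ on $\Lambda^jE^*$. The last term of \eqref{eq:W2} is then at least $\frac12|\nu|pj(k-2n)\|f\|^2$, so again $f=0$. Case (ii) is dual to case (i) by Proposition \ref{prop:dual}.
\end{proof}

\section{Nonvanishing theorem over locally symmetric manifolds}

Let $\mathbb HH^n=\Sp(n,1)/\Sp(n)\times\Sp(1)$ and $\mathscr D_n=\SU(n,2)/{\rm S}(\U(n)\times\U(2))$. Both are quaternionic K\"ahler of dimension $4n$ with $s_g<0$. Over a quotient of $\mathbb HH^n$ by a torsion-free lattice in $\Sp(n,1)$, the bundles $E$ and $H$ exist globally.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $k\ge0$. Suppose that $\mathscr V_j^{(k)}\neq0$ and that none of the conditions \eqref{eq:range} holds.

$(1)$ Assume that $j=0$, or that $j\le k+1$ and $j+k\le2n-2$, or that $j\ge k$ and $j+k\ge2n-1$. Then $H^j_{(k)}(M)\ne0$ for some compact quotient $M$ of $\mathbb HH^n$.

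$(2)$ If $k$ is even, then $H^j_{(k)}(M)\ne0$ for some compact quotient $M$ of $\mathbb HH^n$ or of $\mathscr D_n$.
\end{thm}

\begin{cor}
Let $k$ be even and $\mathscr V_j^{(k)}\ne0$. Then $H^j_{(k)}(M)=0$ for every compact quaternionic K\"ahler manifold of dimension $4n$ with $s_g<0$ if and only if one of the conditions \eqref{eq:range} holds.
\end{cor}

\begin{rem}\label{rem:open}
The pairs not decided by Theorems \ref{thm:van} and \ref{thm:main} are those with $k$ odd, $k<2n$, $1\le j\le\min(n,k-1)$ and $j+k\ge2n-1$, together with their duals under Proposition \ref{prop:dual}. There are none for $n=1$, and only $(j,k)=(1,3),(2,3)$ for $n=2$. We expect nonvanishing there too, but we have not proved it.
\end{rem}

Theorem \ref{thm:main} is a consequence of the following two propositions.

\begin{prop}\label{prop:Sp}
Let $k\ge-1$ and $0\le j\le k+1$, and assume that $j=0$ or $j+k\le2n-2$. Then $H^j_{(k)}(M)\ne0$ for some compact quotient $M$ of $\mathbb HH^n$.
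\end{prop}

\begin{prop}\label{prop:SU}
Let $k\le2n$ be even, $1\le j\le\min(n,k-1)$ and $j+k\ge2n-1$. Then $H^j_{(k)}(M)\ne0$ for some compact quotient $M$ of $\mathscr D_n$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first two alternatives in (1) are Proposition \ref{prop:Sp}. The third is dual to the second if $k<2n$. If $k=2n$ it forces $j=2n$, and the parallel section of $\Lambda^{2n}E^*$ is harmonic.

For (2), suppose that (1) does not apply. Then $j\ge1$, $k\le2n$ and $j\ne k,k+1$. If $j<k$, then $j\le n$ and $j+k\ge2n-1$, so Proposition \ref{prop:SU} applies. If $j>k+1$, then $j\ge n-1$ and $j+k\le2n-2$, so it applies to the dual pair $(2n-1-j,2n-2-k)$.
\end{proof}

\subsection{Harmonic sections from representations}
Let $G$ be $\Sp(n,1)$ or $\SU(n,2)$, with maximal compact subgroup $K$, and let $M=\Gamma\backslash G/K$ be compact. Suppose that an irreducible $\pi\subset L^2(\Gamma\backslash G)$ contains a $K$-type $\tau$ of the fibre of $\W_0^{i,p}$, which is self-dual. We then get a nonzero section $f$ of $\W_0^{i,p}$, and we say that $f$ \emph{belongs to} $\pi$. The image of $f$ under an invariant differential operator has components only in $K$-types of $\pi$.

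Normalize the invariant form so that the highest root has squared length $4$. We say that $\pi$ has \emph{level} $k$ if its infinitesimal character $\chi$ satisfies
\[
|\chi|^2-|\rho|^2=(k+1-n)^2-(n+1)^2=(k+2)(k-2n).
\]
For the form which extends the metric, \eqref{eq:R} shows that the highest root has squared length $2\nu$. Hence $\nabla^*\nabla=\frac\nu2({\rm Cas}_G-{\rm Cas}_K)$. Also ${\rm Cas}_K=i(2n+2-i)+p(p+2)$ on $\tau$. This is clear for $\Sp(n,1)$, and for $\SU(n,2)$ it is checked directly on the only weight that we use, \eqref{eq:tau} below. By \eqref{eq:XY}, if $f$ belongs to a representation of level $k$, then
\begin{equation}\label{eq:Cas}
(X+Y)f=\begin{cases}-\nu(n-i)(p+2)f,&\text{if }i+p=k,\\0,&\text{if }(i,p)=(k+2,0).\end{cases}
\end{equation}

\begin{lem}\label{lem:harm}
Let $f\in\Gamma(\W_0^{i,p})$ belong to a representation $\pi$ of level $k$.

$(1)$ If $(i,p)=(k+2,0)$, then $f$ is harmonic in $\mathscr V_{k+1}^{(k)}$.

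$(2)$ If $i+p=k$ and $p\ge1$, and if $d_1^*f=d_2^*f=0$ or $k>n$, then $f$ is harmonic in $\mathscr V_i^{(k)}$.

$(3)$ If $(i,p)=(k,0)$, $d_1^*f=d_2^*f=0$, and $\pi$ contains no $K$-type of $\W_0^{k+2,0}$, then $f$ is harmonic in $\mathscr V_k^{(k)}$.
\end{lem}
\begin{proof}
(1) By \eqref{eq:Cas}, $d_\alpha f=d_\alpha^*f=0$. Since $L^*f=0$, we get $D^+f=0$ and $\triangle^*f=0$.

(2) By \eqref{eq:W1} and \eqref{eq:Cas}, $\|D^-f\|^2+\|D^{-*}f\|^2=(Yf,f)$. This settles the case $d_\alpha^*f=0$. In general, \eqref{eq:Kahler} shows that $L^*D^-f=-D^{+*}f$, which is primitive. So $D^-f=f_0+Lf_1$ with $f_0,f_1$ primitive, and therefore $\|D^{+*}f\|^2\le(n-i+1)\|D^-f\|^2$. By \eqref{eq:four}, $(p+1)Y=D^+D^{+*}+D^-D^{-*}$. Hence
\[
(p+1)\left(\|D^-f\|^2+\|D^{-*}f\|^2\right)\le(n-i+1)\|D^-f\|^2+\|D^{-*}f\|^2 .
\]
If $k>n$, then $p>n-i$, and both norms vanish.

(3) We have $D^{-*}f=0$. By \eqref{eq:Baston}, \eqref{eq:four}, \eqref{eq:Kahler} and \eqref{eq:Cas},
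\[
L^*\triangle f=-Xf-2\nu(n-k)f=0 .
\]
So $\triangle f$ is a section of $\W_0^{k+2,0}$, and it vanishes by hypothesis.
\end{proof}

From now on $F=\mathbb Q(\sqrt2)$, with adeles $\mathbb A$ and real places $v_0,v_1$, where $\sqrt2>0$ at $v_0$. Our groups will be compact at $v_1$, hence anisotropic. An automorphic representation whose component at $v_1$ is a character then gives a representation of $G$ occurring in $L^2(\Gamma\backslash G)$, for some torsion-free cocompact congruence lattice $\Gamma$. We write $\omega$ for Weil representations and $\theta$ for theta functions and theta lifts. In a weight, $c^m$ denotes $m$ entries equal to $c$, and a number added to a weight is added to each entry.

\subsection{Theta lifting to $\Sp(n,1)$}
Let $L(\kappa)$ be the irreducible lowest weight module of ${\rm O}^*(2r)$ with lowest $\U(r)$-type $\kappa$. Its other types are obtained by adding roots $e_a+e_b$, $a<b$, of $\mathfrak p^+$. Its infinitesimal character is $\kappa-\varrho$, where $\varrho=(0,1,\ldots,r-1)$. For $r\geq2$ it is a discrete series if $\kappa_{r-1}+\kappa_r>2r-3$. We use the following standard facts \cite{Howe} \cite{LPTZ} \cite{Pr}.

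(S1) The Fock space of the pair $(\Sp(m),{\rm O}^*(2r))$ is $\bigoplus_\mu\mu\otimes L(m+\mu)$, where $\mu$ runs over the highest weights of $\Sp(m)$ with at most $r$ nonzero entries.

(S2) For the pair $(\Sp(n,1),{\rm O}^*(2r))$, the $K$-type $(\mu_1,\ldots,\mu_x;l)$ and the $\U(r)$-type $n-1+(\mu_1,\ldots,\mu_x,0,\ldots,0,-l)$ correspond in the joint harmonics, and have degree $\sum\mu_a+l$. In general the type $n-1+\kappa$ has degree $\sum|\kappa_a|$. The types of minimal degree in $\sigma$ and in $\theta(\sigma)$ correspond to each other. For $r\le n$, the infinitesimal character of $\theta(\sigma)$ is that of $\sigma$ followed by $(n+1-r,\ldots,1)$.

\begin{proof}[Proof of Proposition \ref{prop:Sp}]
Put $r=j+1\le n$, $p=k-j\ge-1$ and $\lambda=(n^j,n-1-p)$. Define a $K$-type $\tau_+\otimes\tau_-$ by
\[
(\tau_+,\tau_-)=(\Lambda_0^j\mathbb C^{2n},\odot^p\mathbb C^2)\ \text{ if }p\ge0,\qquad(\tau_+,\tau_-)=(\Lambda_0^{j+1}\mathbb C^{2n},\mathbb C)\ \text{ if }p=-1 .
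\]
Let $L_\pm$ be the modules attached to $\tau_\pm$ by (S1), with $m=n$ and $m=1$ respectively.

\emph{Step 1. The module $L(\lambda)$ is isolated in the unitary dual, and occurs in the cyclic representation generated by some $u_+\otimes\overline{u_-}\in L_+\otimes\overline{L_-}$, with $u_\pm$ finite under $\U(r)$.}

For $r=1$ all these modules are characters and the claim is obvious. Let $r\ge2$ and $\chi=\lambda-\varrho$. For $a<b$ we have
\begin{equation}\label{eq:gap}
\chi_a+\chi_b\ge\chi_{r-1}+\chi_r=2n-j-k\ge2 .
\end{equation}
Let $\sigma$ be irreducible and unitary, with infinitesimal character $\chi_\sigma$. The Casimir identity gives $|\chi_\sigma|^2\le|\kappa-\varrho|^2$ for each type $\kappa$ of $\sigma$, with equality exactly when $\mathfrak p^-$ annihilates that type. If $\sigma\ne L(\lambda)$ contains the type $\lambda$, then it also contains some $\lambda-e_a-e_b$. By \eqref{eq:gap}, $|\chi_\sigma|^2\le|\chi|^2-2$. Containing a given type is an open condition on $\sigma$, and the Casimir eigenvalue is continuous. So $L(\lambda)$ is isolated.

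Both $L(\lambda)$ and $L_+$ are discrete series. By Pieri's rule, the lowest type of $L_+$ occurs in the tensor product of the lowest types of $L(\lambda)$ and $L_-$. Thus $L_+\subset L(\lambda)\otimes L_-$. Choose $u\otimes u_-$ with nonzero projection $u_+$ to $L_+$. Schur orthogonality gives
\[
\int_{{\rm O}^*(2r)}\langle hu,u\rangle\langle hu_-,u_-\rangle\overline{\langle hu_+,u_+\rangle}\,dh\ne0 .
\]
So the matrix coefficient of $u_+\otimes\overline{u_-}$, which is square integrable, is not orthogonal to those of $L(\lambda)$. This proves the claim.

\emph{Step 2. Two theta functions.} Let $\mathbb B$ be the Hamilton quaternions over $F$. Let $V_+=\mathbb B^n$ with the form $\sum|x_a|^2$, let $V_-=\mathbb B$ with the form $-\sqrt2|x|^2$, and put $V=V_+\oplus V_-$. Then $\U(V)$ is $\Sp(n,1)$ at $v_0$ and $\Sp(n+1)$ at $v_1$. Let $W$ be a skew-Hermitian space of dimension $r$ over $\mathbb B$, anisotropic if $r\le2$. Put $G'=\U(W)$ and $[G']=G'(F)\backslash G'(\mathbb A)$. At both real places $G'$ is ${\rm O}^*(2r)$.

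Take vectors $\varphi_\pm$ in the Weil representations for $(V_\pm,W)$ as follows. At $v_0$ they are nonzero vectors of $\tau_+\otimes u_+$ and $\tau_-\otimes\overline{u_-}$. At $v_1$ they are the vacuum vectors. At the finite places they are chosen so that $\theta_\pm(h)=\theta(1,h;\varphi_\pm)$ is not zero; a function supported near a suitable rational point will do.

For $\gamma\in G'(\mathbb A_f)$, the product
\[
\Theta_\gamma(h)=\theta_+(h)\theta_-(h\gamma)
\]
is the theta function of $\varphi_+\otimes\omega(\gamma)\varphi_-$ for the pair $(V,W)$. We claim that $\theta_+$ and $\Theta_\gamma$ are cusp forms, and that $\theta_-$ and its derivatives lie in $L^2([G'])$. This is clear for $r\le2$, so let $r\ge3$.

Since $V_+$ and $V$ are anisotropic, each constant term factors through an $\Sp(n)$-equivariant map to the Weil representation for a space $W_0$ with $\dim W_0\le r-2$ \cite{Ra}. The highest weight of $\tau_+$ has at least $r-1$ nonzero entries. So $\tau_+$ does not occur there, by (S1), and the constant terms vanish. In particular $\theta_+$ and its derivatives are bounded.

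On a Siegel set, let $a_1\gg\cdots\gg a_m\gg1$, $m\le r/2$, be the adelic absolute values of the reduced norms of the torus coordinates. In the mixed model, $\theta_-$ and its derivatives are $O(a_1\cdots a_m)$. The modulus character is $\prod a_i^{2r+1-4i}$. Square integrability follows from
\[
\sum_{i=1}^l(2r-1-4i)=l(2r-3-2l)>0,\qquad1\le l\le r/2 .
\]

\emph{Step 3. Averaging over $\gamma$.} This step adapts the argument of Burger-Sarnak \cite{BS} for tensor products. For $x\in G'(F_{v_0})$ put $P_x^\pm(h)=\theta_\pm(hx)\overline{\theta_\pm(h)}$. Then $x\mapsto P_x^+$ is continuous into $L^\infty$, and $x\mapsto P_x^-$ is continuous into $L^1$. The matrix coefficient of $\Theta_\gamma$ is
\[
c_\gamma(x)=\int_{[G']}P_x^+(h)P_x^-(h\gamma)\,dh ,
\]
and these functions form an equicontinuous family.

The group $G'(F)$ is dense in $G'(F\otimes\mathbb R)$, so $G'(\mathbb A_f)$ acts ergodically on $[G']$. By the mean ergodic theorem, convex combinations of translates approximate the mean of $P_x^-$ in $L^1$, simultaneously for any finite set of $x$. Hence $\int P_x^+\cdot\int P_x^-$ is a locally uniform limit of convex combinations of the $c_\gamma$, up to a positive factor. This product is a positive multiple of the matrix coefficient of $u_+\otimes\overline{u_-}$.

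By Step 1, $L(\lambda)$ is weakly contained in the representation generated by the $\Theta_\gamma$. Being isolated, it is contained in it. So some $\Theta_\gamma$ pairs nontrivially with an irreducible cuspidal representation whose component at $v_0$ is $L(\lambda)$. The corresponding theta lift is a nonzero automorphic form on $\U(V)$. It is invariant at $v_1$ and has $K$-type $\tau_+\otimes\tau_-$. By Howe duality \cite{Howe} we obtain a compact quotient $M$ and a nonzero section $f$ of this type belonging to $\pi=\theta(L(\lambda))$.

\emph{Step 4. The section $f$ is harmonic.} By (S2), $\pi$ has infinitesimal character $(n,\ldots,1,n-1-k)$, so it has level $k$. If $p=-1$, apply Lemma \ref{lem:harm} (1).

Let $p\ge0$. Write a type of $L(\lambda)$ as $n-1+\kappa$. The quantity $\kappa_1+\cdots+\kappa_{r-1}-\kappa_r$ does not decrease when $e_a+e_b$ is added. So $\lambda$ has the minimal degree $j+p$. Hence $\pi$ does not contain $\W_0^{j-1,p-1}$, whose degree is smaller. Nor does it contain $\W_0^{j-1,p+1}$: this has degree $j+p$, but it corresponds to $\lambda-e_{r-1}-e_r$, which is not a type of $L(\lambda)$. Therefore $d_\alpha^*f=0$. Finally $\pi$ does not contain $\W_0^{j+2,0}$, by (S1), since $j+2>r$. Now apply Lemma \ref{lem:harm} (2) or (3).
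\end{proof}

\subsection{Theta lifting to $\U(n,2)$}
We count discrete series among the limits of discrete series. Such a representation of $\U(a,b)$, $N=a+b$, is given by a sequence $\lambda_1\ge\cdots\ge\lambda_N$ in $\mathbb Z+\frac{N-1}2$ with signs $\eta_i$. Exactly $a$ signs are $+$, and equal neighbours have opposite signs. The order of the sequence defines the positive roots. The lowest $K$-type has entries
\begin{equation}\label{eq:LKT}
\lambda_i+\frac{\eta_i}2\Big(\sum_{l<i}\eta_l-\sum_{l>i}\eta_l\Big),
\end{equation}
and all other $K$-types are obtained from it by adding positive roots \cite{Kn}.

Let $F'=F(\sqrt{-1})$. We lift from $\U(W)$ to $\U(V)$, where $\dim W=N$ and $\dim V=N+q$ with $q\ge1$. Rescaling identifies skew-Hermitian with Hermitian spaces. The Weil representation depends on splitting characters $\chi_V,\chi_W$, and changing them twists it by characters of the determinants. For $\sigma$ tempered at a real place, the integral
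\[
\mathcal Z(\varphi,\varphi',u,u')=\int_{\U(W)}\langle\omega(g)\varphi,\varphi'\rangle\overline{\langle\sigma(g)u,u'\rangle}\,dg
\]
converges absolutely \cite{Li90}. We use the following results.

(U1) \cite{Pa2} For suitable splitting characters, a limit of discrete series with $N\ge2$ is the theta lift of the limit of discrete series obtained by deleting the last entry and shifting the others. For such a lift $\mathcal Z\ne0$, by \cite[Proposition 1.2]{Ich}, whose proof is local.

(U2) \cite{SZ} At a nonsplit finite place, fix $\chi_V$. The dimensions of first occurrence in the two Witt towers add up to $2N+2$, and a representation keeps occurring from there on. At split places, and at places where all data are unramified, the lift is nonzero for $q\ge1$.

(U3) (Rallis inner product formula; \cite[Theorems 1.2, 1.3 and Section 11]{GQT}, \cite{Ya}, \cite{Li92}.) Let $W$ and $V$ be anisotropic. Let $\Pi$ be an irreducible automorphic representation of $\U(W)$, tempered at the real places, with nonzero local lifts at all finite places. Suppose that the partial $L$-function $L^S(s,\Pi\times\chi_V^{-1})$ is finite and nonzero at $s=\frac{q+1}2$. If $\mathcal Z(\varphi_v,\cdot,\cdot,\cdot)\ne0$ at each real place $v$, then $\Pi$ has a nonzero theta lift by some $\varphi$ with these real components.

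We also need two local lemmas, which are proved in the Appendix.

\begin{lem}\label{lem:pos}
Let $\sigma$ be a limit of discrete series of $\U(a,b)$, with $a+b<n+2$. Suppose that its lowest type corresponds to a $K$-type $\tau$ of $\U(n,2)$ in the joint harmonics. Then $\mathcal Z(\varphi,\cdot,\cdot,\cdot)\ne0$ for some $\varphi$ of type $\tau$.
\end{lem}

\begin{lem}\label{lem:padic}
Let $w$ be an odd place of $F$ which is inert in $F'$, and let $\sigma$ be an irreducible smooth representation of $\U(W_w)$. If $\chi_V$ has sufficiently large conductor, then $\sigma$ has no theta lift to a space of dimension less than $\dim W_w$.
\end{lem}

Call an irreducible automorphic representation $\Pi$ of $\U(W)$ \emph{elementary} if $W$ is definite at $v_1$, $\Pi_{v_1}$ is a character, $\Pi_{v_0}$ is a limit of discrete series, and the partial standard $L$-function of $\Pi$ is that of a sum $\xi_1\oplus\cdots\oplus\xi_N$ of unitary Hecke characters of $F'$, compatibly with twists.

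\begin{lem}\label{lem:step}
Let $\Pi$ be elementary. Fix at $v_0$ a space of dimension $N+q$, splitting characters, and a vector $\varphi$ with $\mathcal Z(\varphi,\cdot,\cdot,\cdot)\neq0$. Then there is a global space $V$ with this completion, definite at $v_1$, such that $\Pi$ has a nonzero lift by a vector with component $\varphi$ at $v_0$, and the lift is a character at $v_1$.
\end{lem}
\begin{proof}
Fix an odd inert place $w$. The compact group $\U(1)(F_{v_0}\times F_{v_1}\times F_w)$ embeds in $\U(1)(F)\backslash\U(1)(\mathbb A)$, so each of its characters extends. We may therefore prescribe global splitting characters at $v_0$, $v_1$ and $w$.

Take $V_{v_1}$ definite. Choose $\chi_V$ at $v_1$ so that $\U(W_{v_1})$ acts on the vacuum vector by $\Pi_{v_1}$. Then $\mathcal Z\ne0$ on the vacuum vector, and the local lift is a character. Choose $\chi_V$ at $w$ so ramified that Lemma \ref{lem:padic} applies and each $\xi_i\chi_V^{-1}$ is ramified at $w$.

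By (U2), at each finite $v\ne w$ we can choose $V_v$ of dimension $N+q$ with nonzero lift, unramified for almost all $v$. At $w$ both first occurrences are at least $N$, hence at most $N+2$. They are congruent to $N+q$ modulo $2$, so both spaces of dimension $N+q$ give nonzero lifts. We choose the one for which the $V_v$ come from a global space.

Finally, $\prod_iL^S(s,\xi_i\chi_V^{-1})$ is finite and nonzero for real $s\ge1$, by Hecke's theorem. Now apply (U3).
\end{proof}

\begin{lem}\label{lem:elem}
Every limit of discrete series of $\U(a,b)$ is the component at $v_0$ of an elementary representation.
\end{lem}
\begin{proof}
For $a+b=1$, extend the given character. Then argue by induction, using (U1) and Lemma \ref{lem:step} with $q=1$. By the unramified theta correspondence, an irreducible constituent of the lift has the Hecke characters $\xi_i\chi_V^{-1}\chi_W$ and $\chi_W$. So it is again elementary.
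\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:SU}]
Put $t=n-\frac k2\geq0$, $\gamma=n-j\ge0$, $p=k-j\ge1$ and $s=\frac{k+1-n}2$. The hypothesis $j+k\ge2n-1$ says that $j\ge2t-1$.

Over $\mathscr D_n$ we have $H=\mathbb C^2\otimes\det^{-1/2}$ and $E=E_0\oplus E_0^*$ with $E_0=\mathbb C^n\otimes\det^{-1/2}$, where $\det$ is the determinant of $\U(2)$. The Cartan product of $\Lambda^{j-t}E_0$ and $\Lambda^tE_0^*$ is primitive. So the fibre of $\W_0^{j,p}$ contains the $K$-type
\begin{equation}\label{eq:tau}
\tau=(1^{j-t},0^\gamma,(-1)^t;\ \gamma,\gamma-p).
\end{equation}
A representation has level $k$ if its infinitesimal character is, up to a shift,
\begin{equation}\label{eq:inf}
\left(\tfrac{n-1}2,\tfrac{n-3}2,\ldots,-\tfrac{n-1}2,\ s,-s\right).
\end{equation}

\emph{Case 1: $j=2t-1$.} Here $\gamma=p-1\geq 0$, and $\gamma\geq 1$ is equivalent to $n\geq 2t$; if $\gamma=0$ we would have $n=j$ and $k=n-1<j$, which is excluded. Give the first $n$ entries of \eqref{eq:inf} the sign $+$, and give $\pm s$ the sign $-$. Arrange them in decreasing order with the sign pattern
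\[
+^{t-1},\ -,\ +^\gamma,\ -,\ +^t .
\]
This defines a limit of discrete series $\pi$ of $\U(n,2)$. Its lowest $K$-type is $\tau$, by \eqref{eq:LKT}. By Lemma \ref{lem:elem} there is a compact quotient $M$ with a nonzero section $f$ of type $\tau$ belonging to $\pi$.

Write weights in coordinates $(x_1,\ldots,x_n;y_1,y_2)$. A component of $d_\alpha^*f$ has a $K$-type in $\W_0^{j-1,p\pm1}$ which differs from $\tau$ by a noncompact root. This root is $y_l-x_{t-1}$ or $x_{n-t+1}-y_l$, and both are negative. So $d_\alpha^*f=0$, and $f$ is harmonic by Lemma \ref{lem:harm} (2).

\emph{Case 2: $j\ge2t$.} Here $k>n$, because $k>j\ge2n-k$. Put $q=j-2t+1$ and $e=\frac{q-1}2$. We normalize the Weil representation on the $\det^{1/2}$-covers; the resulting twists are invisible on $\SU(n,2)$. Let $\sigma$ be the limit of discrete series of $\U(t+1,\gamma+t)$ with parameter
\[
(e+t-1,\ldots,e)^+,\quad(-e-1,\ldots,-e-\gamma)^-,\quad(-e-\gamma-1)^+,\quad(-e-\gamma-1,\ldots,-e-\gamma-t)^- .
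\]
The four strings have lengths $t,\gamma,1,t$, with total $n+2-q$. By \eqref{eq:LKT} and $p=n+\gamma-2t$, the lowest type of $\sigma$ is
\[
\left(\tfrac{n-2}2+(0^t,-p);\ -\tfrac{n-2}2+((-1)^\gamma,(-2)^t)\right).
\]
By the formula for joint harmonics \cite[Lemma 1.4.5]{Pa1}, it corresponds to the $K$-type
\[
\left(\tfrac{1-\gamma}2+(0^{j-t},(-1)^\gamma,(-2)^t);\ \tfrac{\gamma-1}2+(0,-p)\right)=\tau-\tfrac{\gamma+1}2
\]
of $\U(n,2)$. The infinitesimal character of $\theta(\sigma)$ is that of $\sigma$ together with $(e,e-1,\ldots,-e)$ \cite{Pr}. After adding $\frac{\gamma+1}2$, this is \eqref{eq:inf}.

By Lemmas \ref{lem:elem}, \ref{lem:pos} and \ref{lem:step}, there is a compact quotient $M$ with a nonzero section $f$ of type $\tau$ belonging to a representation of level $k$. Since $k>n$, it is harmonic by Lemma \ref{lem:harm} (2).
\end{proof}

\appendix
\section{Proof of some lemmas}

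\begin{proof}[Proof of Lemma \ref{lem:pos}]
We follow Li's positivity argument \cite{Li90}. Write $\U(a,b)=K'\exp\mathfrak p'_0$, and let $\mu$ be the lowest type of $\sigma$. Let $B(g)\in{\rm End}(\mu)$ be the compression of $\sigma(g)$ to $\mu$. Let $A(g)$ be the compression of $\omega(g)$ to a copy of $\mu$ in the joint harmonics, which consists of vectors of $K$-type $\tau$. We claim that $A(g)$ and $B(g)$ are positive definite for $g\in\exp\mathfrak p_0'$.

On $\U(a,b)$, the representation $\omega$ is the tensor product of the Weil representations for $\U(n,0)$ and $\U(0,2)$. The lowering operators of both factors annihilate the joint harmonics. In the Harish-Chandra decomposition of $g$, only the middle factor therefore contributes to $A(g)$. That factor lies in $\exp(\sqrt{-1}\,\mathfrak k_0')$ and acts as a positive operator. This proves the claim for $A$.

For discrete series, the positivity of $B(g)$ is a known consequence of Flensted-Jensen's integral formula \cite{FJ}; see \cite{Li90} and \cite{Sun}. A limit $\sigma$ is a direct summand of $\sigma_1\otimes\Phi$. Here $\sigma_1$ is a discrete series for the same positive system, with lowest type $\mu+\xi$, and $\Phi$ is finite dimensional with lowest weight $-\xi$ \cite{Kn}. The types of $\sigma_1$ and the weights of $\Phi$ arise from these by adding positive roots. So $\mu$ occurs exactly once in $\sigma_1\otimes\Phi$, and it lies in $(\mu+\xi)\otimes\Phi$. Thus $B(g)$ is a compression of $B_{\sigma_1}(g)\otimes\Phi(g)$. This operator is positive for an inner product on $\Phi$ invariant under the compact form. The claim follows.

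The function ${\rm tr}(A(g)B(g)^*)$ is left $K'$-invariant, so it is positive on the whole group. Its integral is a finite sum of values $\mathcal Z(\varphi,\varphi',u,u')$ with $\varphi$ of type $\tau$. One of these is nonzero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:padic}]
There are finitely many spaces $V$ with $\dim V<\dim W_w$. Fix one, with a Weil representation $\omega$. We must show that $\sigma$ is not a quotient of $\omega\otimes(\eta\circ\det)$ if the character $\eta$ of $\U(1)$ has large conductor $c$.

Let $\varpi$ be a uniformizer, let $\psi$ be the additive character, and put $l=\lceil c/2\rceil$. Fix an order in ${\rm End}(W_w)$, and let $\mathfrak l$ be its intersection with $\mathfrak u(W_w)$. The Cayley transform $g(X)=(1+X/2)(1-X/2)^{-1}$ maps $\varpi^l\mathfrak l$ onto a compact open subgroup $C_l$, and takes Haar measure to Haar measure. For large $c$, the representation $\sigma$ has a $C_l$-fixed vector. So it suffices to prove that
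\[
P=\int_{\varpi^l\mathfrak l}\eta(\det g(X))\,\omega(g(X))\,dX=0 .
\]

Since $\det g(X)\equiv1+{\rm tr}X$ modulo $\varpi^{2l}$, we have $\eta(\det g(X))=\psi({\rm tr}(\zeta X))$. Here $\zeta$ is an imaginary scalar of valuation $-2l+O(1)$. For large $l$, the Weyl symbol of $\omega(g(X))$ is the function $x\mapsto\psi({\rm tr}(m(x)X))$ on $V\otimes W_w$, where $m$ is the suitably normalized moment map \cite{Th}. Hence the symbol of $P$ is supported where $m(x)+\zeta$ lies in the lattice dual to $\varpi^l\mathfrak l$.

The elements of that lattice have valuation at least $-l-O(1)$. For large $l$ the condition therefore forces $m(x)$ to be invertible. But $m(x)$ factors through $V$, so its rank is less than $\dim W_w$. Thus $P=0$.
\end{proof}

\end{document}
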